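\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\S{\mathfrak{S}}
\def\C{\mathbb{C}}
\def\Newton{\mathrm{Newton}}
\def\low{\mathrm{low}}

\begin{document}
\begin{center}
{\bf IRREDUCIBLE FACTORS OF SCHUBERT POLYNOMIALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{A{\scriptsize BSTRACT}.}
Dvornicich and Zannier, and Rajan, proved irreducibility theorems for Schur polynomials. We extend them to all Schubert polynomials. After the northwest partition is removed, the Rothe diagram of $w$ falls into connected pieces, and $\S_w(x)$ factors accordingly. We prove that the factor of each piece is a product of distinct binomials $x_i-\zeta x_j$, with $\zeta$ a root of unity, and at most one further polynomial, which is irreducible over $\C$. As an application, we prove Makhija's conjecture that $\S_w(x)$ is a product of elementary symmetric polynomials exactly when $w$ avoids $1432$, $1423$, $4132$ and $3142$.

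\section{Introduction}

The Schubert polynomials $\S_w=\S_w(x)$ of Lascoux and Sch\"utzenberger \cite{LS} form a basis of $\mathbb{Z}[x_1,x_2,\ldots]$ that contains every Schur polynomial. This paper concerns their factorization into irreducible polynomials.

For Schur polynomials the answer is known. Dvornicich and Zannier \cite{DZ} proved that a nonconstant $s_\mu(x_1,\ldots,x_n)$ with $\mu_n=0$ is irreducible over $\C$ when the numbers $\mu_i+n-i$ have greatest common divisor $1$. Rajan \cite{Rajan} treated characters of simple Lie algebras and allowed a common divisor, which produces binomial factors. For other permutations, the results known to us are product formulas for special classes. Fan and Guo \cite{FG} showed that $\S_w$ is the product of the characters of the columns of its diagram precisely when $w$ avoids $1432$ and $1423$. Chen, Fan and Ye \cite{CFY} factored the zero-one Grothendieck polynomials. Their idea is to remove the northwest partition from the Rothe diagram and to split the rest into independent local structures, each contributing one factor. We carry this decomposition over to arbitrary permutations and show that, apart from binomials, it explains every factorization of a Schubert polynomial.

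Write $w_i=w(i)$, and let
\[
D(w)=\{(i,v): v<w_i,\ w^{-1}(v)>i\}
\]
be the Rothe diagram. The \emph{code} $(c_1,c_2,\ldots)$ of $w$ lists the sizes of its rows. Call a box $(i,v)$ \emph{movable} if $w_j<v$ for some $j<i$. The other boxes form the northwest partition $\lambda$, with $\lambda_i=\min(c_1,\ldots,c_i)$. Join two movable boxes if they share a row or a column, and call the connected components the \emph{local structures} of $w$. Each local structure $K$ has a polynomial $\S_K$ of degree $|K|$, defined in Section \ref{sec:pre}. A \emph{binomial} means a polynomial $x_i-\zeta x_j$ with $i<j$ and $\zeta\in\C^*$. A \emph{run} of $w$ is a maximal interval of positions on which $w$ increases.

\begin{thm}\label{thm:main}
For every permutation $w$ we have $\S_w=x^\lambda\prod_K\S_K$, where $K$ ranges over the local structures of $w$. Moreover, the following hold.
\begin{enumerate}
\item[(1)] The polynomial $\S_w/x^\lambda$ is squarefree and is not divisible by any variable.
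\item[(2)] Each $\S_K$ is a product of binomials and at most one further polynomial, which is irreducible over $\C$.
\item[(3)] If $x_i-\zeta x_j$ divides $\S_w$, then $i$ and $j$ lie in one run, $\zeta\neq1$, and $\zeta^{c_{t+1}-c_t+1}=1$ whenever $t$ and $t+1$ lie in that run.
\end{enumerate}
\end{thm}

Binomials also occur outside the Schur case. For instance, $241635$ has the single local structure $\{(2,3),(4,3),(4,5)\}$, and
\[
\S_{241635}=x_1x_2\,(x_1+x_2)\bigl(x_1x_2+(x_1+x_2)(x_3+x_4)+x_3^2+x_3x_4+x_4^2\bigr).
\]
Part (3) leaves an explicit finite list of candidate binomials, each of which is tested by one substitution. We do not give a closed rule for the outcome of these tests. Once the binomials are divided out, the theorem gives all the remaining irreducible factors.

Our first application is to the following conjecture, one implication of which was proved in \cite{Mak}.

\begin{conj}[\mdseries{Makhija \cite{Mak}}]\label{conj:Mak}
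The polynomial $\S_w$ is a product of elementary symmetric polynomials $e_k(x_1,\ldots,x_m)$ if and only if $w$ avoids $1432$, $1423$, $4132$ and $3142$.
\end{conj}

\begin{thm}\label{thm:Mak}
Conjecture \ref{conj:Mak} is true.
\end{thm}

Our second application shows that two initial fixed points rule out all binomials.

\begin{thm}\label{thm:stable}
If $w_1=1$ and $w_2=2$, then every $\S_K$ is irreducible over $\C$.
\end{thm}

Section \ref{sec:pre} fixes notation and states the results that we quote. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorems \ref{thm:Mak} and \ref{thm:stable} in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

A \emph{word} $w_1\cdots w_n$ of distinct positive integers stands for the permutation obtained by appending the remaining values, called \emph{free}, in increasing order. Words of length $n$ correspond bijectively to codes $c=(c_1,\ldots,c_n)$. We also write $\S_c$ for $\S_w\in\mathbb{Z}[x_1,\ldots,x_n]$. The diagram of $w_1\cdots w_r$ consists of the first $r$ rows of $D(w)$. The code $(c_2,\ldots,c_n)$ is obtained by \emph{deleting the first letter} and lowering all larger letters by one.

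We use the following standard facts \cite{Mac}. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put $\partial_if=(f-s_if)/(x_i-x_{i+1})$. If $w_i>w_{i+1}$, equivalently $c_i>c_{i+1}$, then $\partial_i\S_w=\S_{ws_i}$, and the pair $(c_i,c_{i+1})$ becomes $(c_{i+1},c_i-1)$. Otherwise $\S_w$ is symmetric in $x_i,x_{i+1}$. If $c$ is weakly decreasing, then $\S_c=x^c$. Adding $1$ to each entry of $c$ multiplies $\S_c$ by $x_1\cdots x_n$. For $\phi_1,\ldots,\phi_r\in\C[z]$, set
\[
\langle\phi_1,\ldots,\phi_r\rangle=\frac{\det(\phi_t(x_i))_{i,t=1}^r}{\prod_{i<j}(x_j-x_i)}.
\]
Up to sign, this is the longest divided difference of $\phi_1(x_1)\cdots\phi_r(x_r)$. An increasing word gives the Schur polynomial $\S_w=\langle z^{w_1-1},\ldots,z^{w_n-1}\rangle$.

Let $C_v\subseteq[n]$ be the set of rows of the boxes in column $v$ of $D(w)$. For sets of equal size, write $E\le C$ if the $t$-th smallest element of $E$ is at most that of $C$ for all $t$. Let $\Pi(C)$ be the convex hull of the indicator vectors of the sets $E\le C$. Let $Y=(y_{ij})$ be a generic upper triangular matrix, and give $y_{ij}$ the weight $x_i$. The minor $\det Y_{E,C}$ is nonzero exactly when $E\le C$.

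\begin{thm}[\mdseries{\cite{KP,FMS}}]\label{thm:KP}
The polynomial $\S_w$ is the character of the span of the products $\prod_v\det Y_{E_v,C_v}$ with $E_v\le C_v$. Its Newton polytope is the Minkowski sum $\sum_v\Pi(C_v)$, and every edge of this polytope is parallel to a difference $\epsilon_i-\epsilon_j$ of unit vectors.
\end{thm}

Write $C_v=[a_v]\cup C_v^\circ$, where $C_v^\circ$ records the movable boxes, so that $a_v+1\notin C_v$. For a local structure $K$, define $\S_K$ to be the character of the span of the products
\begin{equation}\label{eq:SK}
\prod_{v\text{ a column of }K}\det Y_{E_v,C_v^\circ},\qquad E_v\le C_v^\circ,\quad E_v\cap[a_v]=\emptyset .
\end{equation}
Its Newton polytope is a translate of the sum of the $\Pi(C_v)$ over the columns of $K$.

Below, $h_b$ is the complete homogeneous symmetric polynomial and $t_{ij}$ is a transposition.

\begin{thm}[\mdseries{Pieri rule \cite{Sottile}}]\label{thm:Pieri}
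The product $h_b(x_1,\ldots,x_k)\S_u$ is the sum of $\S_w$ over the distinct permutations $w=ut_{i_1j_1}\cdots t_{i_bj_b}$ such that $i_s\le k<j_s$, the $j_s$ are distinct, and each transposition raises the length by one.
\end{thm}

We also need two classical theorems. The \emph{uniform position theorem} \cite[Chapter III, Section 1]{ACGH} says that the monodromy group of a general hyperplane section of an irreducible nondegenerate complex curve in $\mathbb{P}^k$, $k\ge2$, is the full symmetric group. \emph{Jordan's theorem} \cite[Theorem 13.1]{Wie} implies that a primitive permutation group is doubly transitive if it contains a cycle of length at least $2$ with a fixed point.

Factors are taken over $\C$ and up to scalars. The \emph{width} of a nonzero polynomial in $x_i$ is the difference between its largest and smallest exponents of $x_i$. We say that the polynomial \emph{involves} $x_i$ if this width is positive. Widths and Newton polytopes are additive under products. An irreducible factor is \emph{large} if it involves at least three variables. Thus an irreducible factor of a homogeneous polynomial is a variable, a binomial, or large.

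\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove the product formula and parts (1) and (3). Part (2) then takes two steps. Proposition \ref{prop:A} shows that at most one large factor involves the last variable. Proposition \ref{prop:B} shows that a large factor does not survive when a further row is attached to its local structure. Induction through extreme coefficients was also used for Schur polynomials in \cite{DZ,Rajan}. Throughout, $F=\S_w=\S_c$ for a word of length $n$.

\begin{lem}\label{lem:product}
We have $F=x^\lambda\prod_K\S_K$. The smallest exponent of $x_i$ in $F$ is $\lambda_i$. The largest is the number of columns having a box in a row $\ge i$.
\end{lem}

\begin{proof}
The sets below $C_v$ are the sets $[a_v]\cup E_v$ with $E_v$ as in \eqref{eq:SK}, and the corresponding minor is $y_{11}\cdots y_{a_va_v}\det Y_{E_v,C_v^\circ}$. Different local structures occupy different rows of $D(w)$, so their minors use disjoint sets of entries of $Y$. The space in Theorem \ref{thm:KP} is therefore a monomial of weight $x^\lambda$ times the tensor product of the spaces \eqref{eq:SK}.

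Some $E\le C$ contains $i$ exactly when $\max C\ge i$. All $E\le C$ contain $i$ exactly when $[i]\subseteq C$. This gives the two exponents.
\end{proof}

Let $F/j$ denote the coefficient of the highest power of $x_j$ in $F$.

\begin{lem}\label{lem:faces}
{\rm(a)} The part of $F$ of lowest total degree in $x_1,\ldots,x_k$ is
\[
\S_{(c_1,\ldots,c_k)}(x_1,\ldots,x_k)\,\S_{(c_{k+1},\ldots,c_n)}(x_{k+1},\ldots,x_n).
\]
It is all of $F$ if every column with a box below row $k$ contains $[k]$.

{\rm(b)} For $i=j,\ldots,n-1$ in turn, swap the letters in positions $i,i+1$ if they form a descent, and then erase the last letter. The polynomial $F/j$ is the Schubert polynomial of the resulting word, in the variables other than $x_j$.
\end{lem}

\begin{proof}
(a) The formula is compatible with $\partial_i$ at a descent $i\neq k$, $i<n$. So we may assume that $w$ decreases on $[1,k]$ and on $[k+1,n]$. Each column $C$ then meets both intervals in initial segments, so $E=C$ is the only $E\le C$ minimizing $|E\cap[k]|$. Both sides equal $x^c$. Under the last hypothesis, $|E\cap[k]|$ does not depend on $E\le C$.

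(b) The case $j=n$ follows from (a). Let $j<n$. At an ascent $j$ we have $F/j=s_j(F/(j+1))$. At a descent, column $w_{j+1}$ ends in row $j$, so $\deg_{x_j}F>\deg_{x_{j+1}}F$. Hence $F/j=s_j((\partial_jF)/(j+1))$. Now use descending induction on $j$.
\end{proof}

The vertex $c$ of $\Newton(F)$ minimizes all the partial sums $\alpha_1+\cdots+\alpha_k$ at once. So every divisor $H$ of $F$ has a vertex $\eta$ with the same property, its \emph{leading vertex}. Let $H_{[i,j]}\in\C[x_i,\ldots,x_j]$ be the coefficient of $\prod_{t\notin[i,j]}x_t^{\eta_t}$ in $H$. It records the terms that minimize the partial sums with $k<i$ and $k\ge j$. Therefore
\[
(GH)_{[i,j]}=G_{[i,j]}H_{[i,j]},\qquad F_{[i,j]}=\S_{(c_i,\ldots,c_j)}(x_i,\ldots,x_j)
\]
whenever $GH$ divides $F$. The lowest part of $H$ in $x_1,\ldots,x_k$ divides the product in Lemma \ref{lem:faces}(a), so it is $H_{[1,k]}H_{[k+1,n]}$ up to a scalar. Every edge of $\Newton(H)$ at $\eta$ has a direction $\epsilon_s-\epsilon_t$ with $s<t$, and it gives an edge for $H_{[i,j]}$ whenever $i\le s<t\le j$.

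\begin{lem}\label{lem:binomial}
Parts {\rm(1)} and {\rm(3)} of Theorem \ref{thm:main} hold.
\end{lem}

\begin{proof}
Suppose that $x_i-\zeta x_j$ divides $F$. To prove $w_i<\cdots<w_j$, pass to $F_{[i,j]}$ and assume $(i,j)=(1,n)$. Fix $2\le k\le n$, and take a linear functional $\omega$ with
\[
\omega_k>\cdots>\omega_{n-1}>\omega_1=\omega_n>\omega_2>\cdots>\omega_{k-1}.
\]
The face of $\Newton(F)$ maximizing $\omega$ is not a point. So for some column $C$, two maximizers on $\Pi(C)$ are $E\cup\{1\}$ and $E\cup\{n\}$, with $E\subseteq[2,n-1]$. If $t\in[k,n-1]$ were missing from $E$, we could improve $E\cup\{n\}$ by replacing $n$ with $t$. If $t<k$ were in $E$, we could improve it by replacing $t$ with $1$. Thus $E=[k,n-1]$ and $C=[k,n]$, which forces $w_{k-1}<w_k$.

Return to the original word. If $t,t+1$ lie in the run of $i$ and $j$, then by symmetry $x_t-\zeta x_{t+1}$ divides $F$ with the same multiplicity as $x_i-\zeta x_j$. That power also divides
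\[
F_{[t,t+1]}=(x_tx_{t+1})^{c_t}\,h_{c_{t+1}-c_t}(x_t,x_{t+1}).
\]
This proves (3), and shows that binomial factors are simple.

Suppose that $H^2$ divides $F$ and that $H$ is not a monomial. Choose a minimal interval $[i,j]$ for which $H_{[i,j]}$ is not a monomial. The only possible edge direction at its leading vertex is $\epsilon_i-\epsilon_j$, so its Newton polytope is a segment. Hence $H_{[i,j]}$ has a binomial factor, whose square divides $F_{[i,j]}$. This is impossible. Together with Lemma \ref{lem:product}, this gives (1).
\end{proof}

The base cases of our induction are determinants, which we treat by monodromy. Related arguments appear in \cite{Fried} for divided differences of a polynomial, and in \cite{EL} for sparse polynomials.

\begin{lem}\label{lem:uniform}
Let $r\ge3$, and let $1=\phi_1,\phi_2,\ldots,\phi_r\in\C[z]$ be linearly independent and generate the field $\C(z)$. Then $\langle\phi_1,\ldots,\phi_r\rangle$ has at most one irreducible factor, possibly repeated, other than the $x_i-x_j$.
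\end{lem}

\begin{proof}
Let $I$ consist of the pairs $(x,\gamma)\in\C^r\times\mathbb{P}^{r-1}$ such that $x_1,\ldots,x_r$ are distinct roots of $\sum_t\gamma_t\phi_t$. Its image in $\C^r$ is the zero set of the determinant away from the diagonals. The projection $I\to\mathbb{P}^{r-1}$ has finite fibers. So each component of this zero set, having dimension $r-1$, comes from a component of $I$ that dominates $\mathbb{P}^{r-1}$. The map $(\phi_1:\cdots:\phi_r)$ is birational onto a nondegenerate curve. By the uniform position theorem, monodromy is transitive on ordered $r$-tuples of distinct roots. Hence there is at most one dominating component.
\end{proof}

The next lemma is the known Schur case \cite{DZ,Rajan}. We prove it in the form that we need.

\begin{lem}\label{lem:Schur}
Let $w_1<\cdots<w_n$ with $n\ge2$, and let $d=\gcd_t(w_t-w_1)$. Then
\[
F=(x_1\cdots x_n)^{w_1-1}\prod_{i<j}\frac{x_j^d-x_i^d}{x_j-x_i}\cdot f(x_1^d,\ldots,x_n^d),
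\]
where the last factor is symmetric, and is either $1$ or a large irreducible polynomial.
\end{lem}

\begin{proof}
The formula holds with $f=\langle z^{(w_t-w_1)/d}:t\in[n]\rangle$. This is a Schubert polynomial, so it has nonnegative coefficients and no factor $x_i-x_j$. Suppose $f\ne1$. Then $n\ge3$, and $f$ is irreducible by Lemmas \ref{lem:binomial} and \ref{lem:uniform}. The abelian group that scales the variables by $d$-th roots of unity therefore permutes the irreducible factors of $f(x^d)$ transitively. In particular, each such factor $H$ involves all the variables.

As $\Newton(H)$ is not a segment, one of $H_{[2,n]}$ and $H_{[1,n-1]}$ is not a monomial. Say it is the first; the other case is the same with $x_n$ in place of $x_1$. Scaling $x_1$ preserves $H_{[2,n]}$ up to a scalar. It must then fix $H$, by Lemma \ref{lem:binomial} for $F_{[2,n]}$. As the group is abelian and transitive, this scaling fixes every factor. By symmetry, so does the scaling of any $x_i$. Thus there is only one factor.
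\end{proof}

\begin{lem}\label{lem:base}
Let $n\ge3$, and suppose that either
\begin{enumerate}
\item[(i)] $w_2<\cdots<w_n$ and $w_2<w_1\le w_n-2$, or
\item[(ii)] $w_1<\cdots<w_{n-2}<w_n<w_{n-1}$ and $w_1\le w_n-2$.
\end{enumerate}
Then, apart from variables, $F$ has at most one irreducible factor, and such a factor is large.
\end{lem}

\begin{proof}
We begin with a statement about one polynomial.

\vspace{.2cm}
\noindent\textbf{Claim:} If $\Phi=z^a+z^{a+1}+\cdots+z^b$ with $1\le a<b$, then $\langle1,\Phi\rangle$ is irreducible. Equivalently, the monodromy group of $\Phi$ is doubly transitive.

\vspace{.2cm}
For $a=1$ we have $\langle1,\Phi\rangle=h_{b-1}(x_1,x_2,1)$, and Lemma \ref{lem:Schur} applies. Let $a\ge2$. Suppose $\Phi=P\circ Q$, with $P,Q$ monic of degrees $s,e\ge2$ and $Q(0)=0$. The nonzero roots of $\Phi$ are simple. If $P'(0)=0$, then $Q^2$ divides $\Phi$, so $Q=z^e$. This is impossible, because $\Phi$ has two consecutive exponents. Hence $Q$ vanishes to order exactly $a$ at $0$, and $a\le e\le b-e$. At infinity,
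\[
Q^s=\frac{z^b}{1-z^{-1}}+O(z^{b-e}),\qquad\text{so}\qquad Q=z^e(1-z^{-1})^{-1/s}+O(1).
\]
The coefficient of $z$ in $Q$ is then nonzero, contrary to $a\ge2$. So $\Phi$ is indecomposable, and its monodromy group is primitive. The monodromy around $0$ is an $a$-cycle with $b-a$ fixed points, and Jordan's theorem proves the Claim.

\vspace{.2cm}
In case (i), let $w_l$ be the first letter exceeding $w_1$. By Lemma \ref{lem:faces}(a), the Schubert polynomial of $w_1w_l\cdots w_nw_2\cdots w_{l-1}$ is the product of the Schur polynomials of its two increasing blocks. Set $x_1=1$, and apply the divided differences that exchange $w_l\cdots w_n$ with $w_2\cdots w_{l-1}$. They concatenate the two brackets, so in the variables $x_2,\ldots,x_n$,
\[
F|_{x_1=1}=\pm\Bigl\langle z^{w_t-1}\ (2\le t<l),\ \ \frac{z^{w_t-1}-z^{w_1-1}}{z-1}\ (l\le t\le n)\Bigr\rangle .
\]
In case (ii), start from the word $w_{n-1}w_1\cdots w_{n-2}w_n$. In the same way,
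\[
F|_{x_n=1}=\pm\Bigl\langle z^{w_{n-1}-1},\ \ \frac{z^{w_n-1}-z^{w_t-1}}{z-1}\ (1\le t\le n-2)\Bigr\rangle .
\]
In (i), divide all entries by $z^{w_2-1}$. In (ii), divide them by $z^{w_{n-1}-1}$ and invert the variables. These operations preserve factorizations into Laurent polynomials. In both cases we obtain $\langle\phi_1,\ldots,\phi_r\rangle$, where $r=n-1$, the degrees increase strictly, $\phi_1=1$, and $\phi_r=\Phi$ is as in the Claim.

If $r=2$, this polynomial is irreducible, symmetric and inhomogeneous, so it gives one large factor of $F$. Let $r\ge3$. Then $\phi_2\notin\C(\Phi)$ by degree, and by the Claim no field lies strictly between $\C(\Phi)$ and $\C(z)$. So Lemma \ref{lem:uniform} gives at most one factor. Being unique, it is symmetric in $r$ variables up to a scalar, and hence large.
\end{proof}

Suppose that row $n$ has a movable box, and let $v^*$ be the column of its rightmost box. Thus $v^*$ is the largest free value below $w_n$. Call a position $j<n$ \emph{high} if $w_j>v^*$, and \emph{low} otherwise. At least one position is low. Let $F^{\low}$ be the Schubert polynomial of the code obtained by omitting the entries at high positions, in the variables of the remaining positions.

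\begin{lem}\label{lem:high}
{\rm(a)} If $j$ is high, then the word of $F/j$ has the same $v^*$ and the same low letters, and the other high positions remain high. In particular, $F/j$ and $F$ have the same width in $x_n$, and removing all high positions in this way yields $F^{\low}$.

{\rm(b)} If $x_s-\zeta x_n$ divides $F$, then $s,\ldots,n-1$ are low and $x_s-\zeta x_n$ divides $F^{\low}$. Conversely, these two conditions imply that it divides $F$.

{\rm(c)} In the situation of {\rm(b)}, the word of $F^{\low}$ is increasing, and its consecutive letters differ by at least $2$.
\end{lem}

\begin{proof}
(a) In Lemma \ref{lem:faces}(b), the letter being carried to the right always exceeds $v^*$. It passes every low letter and leaves a letter exceeding $v^*$ at each other position. The new last letter lies in $(v^*,w_n]$, and the erased letter is at least $w_n$. So the free values below the last letter are unchanged, as is the smallest letter. The assertion on widths follows from Lemma \ref{lem:product}.

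(b) By Lemma \ref{lem:binomial}, $w_s<\cdots<w_n$ and $c_{n-1}<c_n$. So a free value lies between $w_{n-1}$ and $w_n$, and $s,\ldots,n-1$ are low. The binomial divides $F^{\low}$ by (a). Conversely, move the $k$ high letters to the front, keeping their order. Every column with a box below row $k$ now contains $[k]$. By Lemma \ref{lem:faces}(a), the new Schubert polynomial is a multiple of $F^{\low}(x_{k+1},\ldots,x_n)$. We recover $F$ from it by operators $\partial_i$ with $i\le s-2$, and these commute with multiplication by $x_s-\zeta x_n$.

(c) We may assume that no position is high. If the word has a descent, let $p<n$ be the last one. Then $p<s$, and $F_{[p,n]}$ has a binomial factor, contrary to Lemma \ref{lem:base}(i). The last assertion follows from Lemma \ref{lem:Schur}.
\end{proof}

\begin{lem}\label{lem:second}
Let $n\ge2$.

{\rm(a)} If $w_n\ge w_i+2$ for all $i<n$, then
\[
F=F_{[1,n-1]}\bigl(x_n^{c_n}+(x_1+\cdots+x_{n-1})x_n^{c_n-1}\bigr)+\text{lower powers of }x_n.
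\]

{\rm(b)} If $c_1=0$ and $c_i\ge1$ for $2\le i\le n$, then the coefficient of $x_1^1$ in $F$ is $F_{[2,n]}\sum_{i=2}^nx_i^{-1}$.
\end{lem}

\begin{proof}
(a) Put $N=n+c_n-1$, and write $F=A_0x_n^{c_n}+A_1x_n^{c_n-1}+\cdots$. Then
\[
\partial_{N-1}\cdots\partial_nF=A_0(x_n+\cdots+x_N)+A_1.
\]
The left side is a Schubert polynomial whose diagram consists of the first $n-1$ rows of $D(w)$ and the isolated box $(N,N)$. By Lemma \ref{lem:product}, it equals $A_0(x_1+\cdots+x_N)$.

(b) Let $G_i$ have the code $(c_2+1,\ldots,c_i+1,0,c_{i+1},\ldots,c_n)$. Then $G_i=\partial_iG_{i+1}$, and $x_i^2$ divides $G_{i+1}$. Thus $G_i\equiv s_iG_{i+1}/(x_{i+1}-x_i)$ modulo $x_i^2$. Since $G_n=x_1\cdots x_{n-1}\S_{(c_2,\ldots,c_n)}$, we get
\[
F=G_1\equiv F_{[2,n]}\prod_{i=2}^n\frac{x_i}{x_i-x_1}\pmod{x_1^2}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:A}
At most one large factor of $F$ involves $x_n$.
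\end{prop}

\begin{proof}
We use induction on $n$. We may assume that row $n$ has a movable box and, by Lemma \ref{lem:Schur}, that the word is not increasing.

Suppose that $F'$ is one of the polynomials $F/j$ or $F_{[i,j]}$, and that it has the same width in $x_t$ as $F$. By additivity, each irreducible factor of $F$ keeps its width in $x_t$ on passing to $F'$. So $F$ has no more irreducible factors involving $x_t$ than $F'$ has. In particular, the proposition passes from $F'$ to $F$ if their widths in $x_n$ agree and every binomial factor of $F'$ involving $x_n$ divides $F$.

\vspace{.2cm}
\noindent\textbf{Case 1.} There is a high position. Let $j$ be the first one, and put $F'=F/j$. By Lemma \ref{lem:high}(a),(b), every factor $x_s-\zeta x_n$ of $F'$ with $s>j$ divides $F$. So we may assume that $F'$ has such a factor with $s<j$. By Lemma \ref{lem:high}(b),(c), $j$ is then the only high position, and the word of $F'$ is increasing with differences at least $2$. As $w$ is not increasing, the word $w_1\cdots w_{j+1}$ is of type (ii) in Lemma \ref{lem:base}.

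Every column with a box below row $j$ has a box in row $j$. Hence $F$ and $F_{[1,j+1]}$ have the same positive width in $x_j$, and exactly one irreducible factor $G$ of $F$ involves $x_j$. Both polynomials are symmetric in $x_1,\ldots,x_j$. So exactly one factor of $F$ involves $x_1$. It is $G$, because $G_{[1,j+1]}$ contains the unique large factor of $F_{[1,j+1]}$. Any other large factor of $F$ would divide the Schur polynomial $F'$ without involving $x_1$, contrary to Lemma \ref{lem:Schur}.

\vspace{.2cm}
\noindent\textbf{Case 2.} There is no high position, that is, $w_n\ge w_i+2$ for all $i<n$. By Lemma \ref{lem:base}(i), we may assume that $w_2\cdots w_{n-1}$ is not increasing, so $n\ge4$. By Lemma \ref{lem:high}(c) and induction, exactly one irreducible factor of $F_{[2,n]}$ involves $x_n$. If $c_1\ge\min(c_2,\ldots,c_n)$, then the widths in $x_n$ agree and we are done. Otherwise, divide by a power of $x_1\cdots x_n$ so that $c_1=0$ and $c_i\ge1$ for $i\ge2$.

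Write $F=GH$, where $G$ is the irreducible factor for which $G_{[2,n]}$ involves $x_n$. Then $H_{[2,n]}$ does not involve $x_n$. Suppose for a contradiction that $H$ does.

Since $c_{n-1}<c_n$, the factor $G$ is the only one whose $[n-1,n]$-part is not a monomial. The transpositions $s_1$ and $s_{n-1}$ fix $F$, and they commute with taking the lowest part in $x_1,\ldots,x_{n-2}$. So they fix $G$ and $H$ up to scalars.

Let $\eta$ be the leading vertex of $H$. Some edge at $\eta$ has a direction $\epsilon_s-\epsilon_n$, and only $s=1$ is possible. The monomial $H_{[n-1,n]}$ is symmetric, so $s_{n-1}$ fixes $\eta$. Thus there is also an edge with direction $\epsilon_1-\epsilon_{n-1}$. If $H_{[1,2]}$ were a monomial, then $s_1$ would fix $\eta$ and produce the forbidden direction $\epsilon_2-\epsilon_n$. So $H_{[1,2]}$ has a factor $x_1-\zeta x_2$.

\vspace{.2cm}
\noindent\textbf{Case 2a.} $c_2<\min(c_3,\ldots,c_n)$. Some irreducible factor $f$ of $H_{[1,n-1]}$ has an edge parallel to $\epsilon_1-\epsilon_{n-1}$. The diagram of $F_{[2,n-1]}$ has a column $[3,n-1]$, whose polytope is a simplex on the coordinates $2,\ldots,n-1$. So for some irreducible factor $f'$ of $F_{[1,n-1]}$, the polynomial $f'_{[2,n-1]}$ has an edge parallel to $\epsilon_2-\epsilon_{n-1}$. Neither $f$ nor $f'$ is a binomial, since $w_2\cdots w_{n-1}$ has a descent. By induction, $f=f'$. Hence $H_{[2,n]}$ involves $x_{n-1}$, and by symmetry it involves $x_n$. This is a contradiction.

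\vspace{.2cm}
\noindent\textbf{Case 2b.} $c_2\ge\min(c_3,\ldots,c_n)$. Put $k=c_2$ and $B=F_{[3,n]}$, and write
\[
F_{[2,n]}=x_2^k(B+x_2B_1+\cdots).
\]
We claim that some irreducible factor $g$ of $B$ involving $x_n$ does not divide $B_1$. Otherwise, these factors being simple, $B_1/B$ would be a Laurent polynomial in $x_n$. The smallest and largest exponents of $x_n$ in $F_{[2,n]}$ both occur in $B$, so $B_1/B$ would not depend on $x_n$. But Lemma \ref{lem:second}(a), applied to $F_{[2,n]}$, gives $B_1/B=\alpha+x_n^{-1}+O(x_n^{-2})$ with $\alpha$ independent of $x_n$. This proves the claim. Note that $g$ divides $G_{[3,n]}$.

Expand by total degree in $x_1,x_2$. We have $F=\partial_1\widetilde F$, where
\[
\widetilde F=\S_{(k+1,0,c_3,\ldots,c_n)}=x_1^{k+1}(B+x_1B'+x_2B''+\cdots).
\]
So the part of $F$ of degree $k+1$ is
\begin{equation}\label{eq:next}
h_{k+1}(x_1,x_2)B'+x_1x_2h_{k-1}(x_1,x_2)B''.
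\end{equation}
Setting $x_1=0$ shows that $B'=B_1$. Lemma \ref{lem:second}(b), applied to $\widetilde F_{[2,n]}$, shows that $g$ divides $B''$.

The lowest part of $GH$ has degree $k$. So \eqref{eq:next} lies in the ideal generated by the lowest parts of $G$ and $H$, and hence in $(g,\,x_1-\zeta x_2)$. Since $h_k(\zeta,1)=0$, we have $h_{k+1}(\zeta,1)=1$. Substituting $x_1=\zeta x_2$ in \eqref{eq:next} shows that $g$ divides $B_1$, a contradiction.
\end{proof}

We turn to the second step, which needs three more lemmas.

\begin{lem}\label{lem:reduce}
Let $L$ be a local structure of $w_1\cdots w_r$, and let $f$ be a common factor of $\S_L$ and $\S_w$. Suppose that a column of $L$ has a box of $D(w)$ below row $r$. Then there is a permutation $w'$ beginning with $w_1\cdots w_r$ such that:
\begin{enumerate}
\item[(1)] $f$ divides $\S_{w'}$;
\item[(2)] the boxes of $D(w')$ below row $r$ lie in a single row $N$, in columns $v=v_1<\cdots<v_b$, of which $v$ alone is a column of $L$;
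\item[(3)] the letter $w'_N$ precedes $v$ in $w$.
\end{enumerate}
\end{lem}

\begin{proof}
The boxes below row $r$ correspond to the inverted pairs of letters after position $r$, the smaller letter giving the column. Call such a pair \emph{marked} if this is a column of $L$. Undoing a descent at $i>r$ removes exactly one pair. It also preserves divisibility by $f$, since $f$ depends only on $x_1,\ldots,x_r$. Undo such descents for as long as a marked pair can be kept. In the final permutation, every descent after position $r$ is the only marked pair. So there is just one such descent, say at $N$, and $w'_N$ is the larger letter of every remaining pair.
\end{proof}

\begin{lem}\label{lem:coprime}
Let $w_1<\cdots<w_r$, and suppose that $F_{[1,r]}$ has a binomial factor. Suppose that $D(w)$ has exactly one box below row $r$, in a column $v$ with $w_1<v<w_r$. Then every common factor of $F_{[1,r]}$ and $F$ is a monomial.
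\end{lem}

\begin{proof}
We have $w=us_N$, where $u$ is the permutation of the word $w_1\cdots w_r$ and $u_N=v$. By Lemma \ref{lem:Schur}, the numbers $m_t=w_t-w_1$, $t\le r$, have greatest common divisor $d\ge2$. Subtracting the cases $k=r$ and $k=N$ of Theorem \ref{thm:Pieri}, with $b=1$, gives
\[
F=(x_{r+1}+\cdots+x_N)\S_u+(x_1\cdots x_r)^{w_1-1}\sum_{t:\,w_t<v}\langle z^{m_1},\ldots,z^{m_t+1},\ldots,z^{m_r}\rangle .
\]
Let $f$ be a common irreducible factor that is not a variable, and let $x$ be a general point of $\{f=0\}$. Its coordinates are distinct and nonzero. By the dimension count in Lemma \ref{lem:uniform}, the matrix $M=(x_i^{m_t})$ has rank $r-1$, and its right kernel is a general point $\gamma\in\mathbb{P}^{r-1}$. So $g(z)=\sum_{w_t<v}\gamma_tz^{m_t}$, being a nonempty proper subsum of $\sum_t\gamma_tz^{m_t}$, vanishes at no $x_i$.

Let $\kappa$ span the left kernel of $M$. The cofactors of $M$ are proportional to $\kappa_i\gamma_t$, so the vanishing of the displayed sum says that
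\begin{equation}\label{eq:kernel}
\sum_i\kappa_i\,x_i\,g(x_i)=0.
\end{equation}
If $f=x_i-\zeta x_j$, then $\zeta^d=1$, and we may take $\kappa=\epsilon_i-\epsilon_j$. The left side of \eqref{eq:kernel} is then $(x_i-x_j)g(x_i)\neq0$. If $f$ is large, it is a polynomial in the $x_i^d$. Scaling one coordinate by a $d$-th root of unity preserves $f$, $M$ and all the $g(x_i)$. So every term of \eqref{eq:kernel} vanishes, which is again impossible.
\end{proof}

\begin{lem}\label{lem:isolate}
Let $L$ be a local structure of $w_1\cdots w_r$, and let $v$ be a free value of this word that is a column of $L$. Let $p$ be the first position with $w_p<v$, and let $m\le r$ be the last position with $w_m>v$. If some $x_p-\zeta x_m$ divides $\S_L$, then $L$ has no box below row $m$.
\end{lem}

\begin{proof}
Let $w$ be the permutation of this word. We have $w_p<\cdots<w_m$. The letters before position $p$ exceed $w_p$, so by Lemma \ref{lem:high}(b),(c) they are high in $w_1\cdots w_m$. It follows that the movable boxes in rows $p,\ldots,m$ form a local structure $L_0$ of $w_1\cdots w_m$. Its columns are the values in $(w_p,w_m)$ other than $w_1,\ldots,w_m$, so $L_0\subseteq L$. The binomial divides $\S_{L_0}$, because no other local structure of $w_1\cdots w_m$ reaches row $m$.

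If $L\neq L_0$, apply Lemma \ref{lem:reduce} to $L_0$ and the binomial. Since $w$ increases after position $r$, condition (3) shows that $w'_N$ is one of $w_{m+1},\ldots,w_r$. So $w'_N<v<w_m$. Thus every box of row $N$ lies in a column of $L_0$, and $b=1$. After deleting the first $p-1$ letters of $w'$, we contradict Lemma \ref{lem:coprime}.
\end{proof}

\begin{prop}\label{prop:B}
Assume that Theorem \ref{thm:main}{\rm(2)} holds for all words of length at most $r$. Let $L$ be a local structure of $w_1\cdots w_r$, one of whose columns has a box of $D(w)$ below row $r$. Then no large factor of $\S_L$ involving $x_r$ divides $\S_w$.
\end{prop}

\begin{proof}
Suppose that $H$ is such a factor and divides $\S_w$. By assumption, $\S_L/H$ is a product of binomials. Replace $w$ by the permutation given by Lemma \ref{lem:reduce}, and keep the notation $N$ and $v=v_1,\ldots,v_b$. If $w_1$ exceeds all columns of $L$, then $\S_L$ does not involve $x_1$, and we may delete the first letter. So we assume that some column of $L$ exceeds $w_1$.

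\vspace{.2cm}
\noindent\textbf{Claim:} If $b\ge2$, then $w_1,\ldots,w_r<v_2$.

\vspace{.2cm}
Otherwise, let $a\le r$ be the last position with $w_a>v_2$. Row $a$ has no box of $L$ to the left of $(a,v_2)$, since $v_2$ is not a column of $L$. Consider a column $v'<v_2$ of $L$ with a box in a row $\ge a$; column $v$ is an example. Its box $(a,v')$ is not movable. So $v'<w_1$, and its movable boxes lie below row $a$. Rows $a+1,\ldots,r$ have boxes only to the left of column $v_2$. By connectedness, every column of $L$ is of this kind, and so is smaller than $w_1$. This contradiction proves the Claim.

\vspace{.2cm}
Thus columns $v_2,\ldots,v_b$ equal $\{N\}$, and $L$ together with row $N$ is a local structure $K$ of $w$. The other local structures of $w$ belong to $w_1\cdots w_r$. By squarefreeness, $H$ divides none of their polynomials, so $H$ divides $\S_K$. Put $C=C_v\cap[r]$, and define $p<m$ as in Lemma \ref{lem:isolate}. Up to translation,
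\begin{equation}\label{eq:polytopes}
\Newton(\S_K)+\Pi(C)=\Newton(\S_L)+\Pi(C\cup\{N\})+(b-1)\Pi(\{N\}).
\end{equation}

\noindent\textbf{Case 1.} $b=1$ or $C\neq\{m\}$. Choose a functional $\omega$ whose coordinates are distinct except that $\omega_p=\omega_m$, and such that $\omega_i>\omega_m$ exactly for $i\in C\setminus\{m\}$. On each of our polytopes, the face maximizing $\omega$ is a point or a segment parallel to $\epsilon_p-\epsilon_m$. Its lattice length is additive. This length is $1$ for $\Pi(C)$. It is $0$ for $\Pi(C\cup\{N\})$, where the unique maximizer is $C\cup\{p\}$. It is also $0$ for $(b-1)\Pi(\{N\})$. By \eqref{eq:polytopes}, the length is smaller for $\S_K$, and hence for $H$, than for $\S_L$. Therefore some $x_p-\zeta x_m$ divides $\S_L$.

Since $H$ involves $x_r$, Lemma \ref{lem:isolate} gives $m=r$. As in the proof of that lemma, the letters before position $p$ exceed all columns of $L$, so $p=1$. Thus $w_1\cdots w_r$ increases with differences at least $2$. If $b\ge2$, then $v\le w_r-1<v_2$, and $v,v_2$ are consecutive free values of $w_1\cdots w_r$. This forces $v=w_r-1$ and $C=\{m\}$, which is excluded. So $b=1$, and we contradict Lemma \ref{lem:coprime}.

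\vspace{.2cm}
\noindent\textbf{Case 2.} $b\ge2$ and $C=\{m\}$. Let $u$ be the permutation of the word $w_1\cdots w_r$. By the Claim, $u\in S_N$, with $u_m=N$ and $u_N=v=N-1$. Apply Theorem \ref{thm:Pieri} with $k=N$. Necessarily $j_s=N+s$, and $i_s$ is the position of a right-to-left maximum of the current permutation in $S_{N+s-1}$. So either all $i_s$ equal $N$, or all equal $m$. Hence
\[
h_b(x_1,\ldots,x_N)\,\S_u=\S_w+\S_{u^+},
\]
where $u^+$ is the word $w_1\cdots w_r$ with $w_m$ replaced by $N+b$. Thus $H$ divides $\S_{u^+}$.

The diagram of $u^+$ is that of $u$ with $b$ new columns $\{m\}$. They join $L$ to form a local structure $L^+$, and as before $H$ divides $\S_{L^+}$. By assumption, $\S_{L^+}/H$ is a product of binomials. Up to translation,
\[
\Newton(\S_{L^+}/H)=\Newton(\S_L/H)+b\,\Pi(\{m\}).
\]
Both Newton polytopes are sums of segments, so the simplex $\Pi(\{m\})$ is centrally symmetric. Hence $(p,m)=(1,2)$, and some $x_1-\zeta x_2$ divides $\S_{L^+}$. By Lemma \ref{lem:isolate}, $L^+$ lies in the first two rows. Then $H$ is not large, a contradiction.
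\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:product} and \ref{lem:binomial}, it remains to show that $\S_K$ has at most one large factor. We use induction on the length $n$ of the word, and may assume that $K$ reaches row $n$. By Proposition \ref{prop:A}, it suffices to show that every large factor $H$ of $\S_K$ involves $x_n$.

Suppose that the last variable of $H$ is $x_r$, with $r<n$. Then $H$ divides $F_{[1,r]}$, and so it divides $\S_L$ for a local structure $L$ of $w_1\cdots w_r$. By Proposition \ref{prop:B}, no column of $L$ has a box below row $r$. So $L$ is a local structure of $w$ different from $K$, and $H^2$ divides $F$. This contradicts (1).
\end{proof}

\section{Applications of the factorization}\label{sec:app}

We now deduce Theorems \ref{thm:Mak} and \ref{thm:stable} by examining one local structure at a time.

\begin{proof}[Proof of Theorem \ref{thm:Mak}]
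Row $i$ has movable boxes in columns $v<v'$ exactly when both letters follow $w_i$ and are smaller than it, and a letter below $v$ precedes $w_i$. So $w$ avoids $1432$ and $1423$ if and only if every local structure lies in one column. Column $v$ has a gap exactly when $w_i,w_k>v>w_j$ for some $i<j<k<w^{-1}(v)$. So $w$ avoids $4132$ and $3142$ if and only if every column is an interval.

Suppose that $w$ avoids all four patterns. Each local structure is then a whole column $[a,m]$, with polynomial $e_{m-a+1}(x_1,\ldots,x_m)$. Also, $x^\lambda$ is a product of polynomials $e_a(x_1,\ldots,x_a)$. So $\S_w$ has the required form.

Conversely, suppose that $\S_w$ is a product of elementary symmetric polynomials. For $0<k<m$, Lemma \ref{lem:Schur} shows that $e_k(x_1,\ldots,x_m)$ is irreducible, and that it is large unless it equals $x_1+x_2$. By Theorem \ref{thm:main}(1),(2), each $\S_K$ has one of the forms
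\[
e_k(x_1,\ldots,x_m)\qquad\text{or}\qquad(x_1+x_2)\,e_k(x_1,\ldots,x_m)\quad(m\ge3),
\]
with $0<k<m$. The leading vertex of $\S_K$ lists the row sizes of $K$.

If some row of $K$ has two boxes, then $\S_K$ has the second form with $k=m-1$. The first three rows of $D(w)$ then have $0$, $2$ and $1$ movable boxes, so $(c_1,c_2,c_3)=(c_1,c_1+2,c_1+1)$. It follows that $x_1+x_2$ divides
\[
\S_{(0,2,1)}=x_3(x_1^2+x_1x_2+x_2^2)+x_1x_2(x_1+x_2),
\]
which is false. Hence $K$ lies in one column $v$. Then $\S_K$ is multilinear, so it has the first form. It involves $x_1$, so $a_v=0$, and its leading vertex shows that $C_v=[m-k+1,m]$. Columns without movable boxes are intervals as well. Thus $w$ avoids the four patterns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Theorem \ref{thm:main}, it suffices to exclude binomial factors. If $x_i-\zeta x_j$ divides $F=\S_w$, then it divides $F_{[1,j]}$, and row $j$ has a movable box. Every box of $D(w)$ lies below row $2$ and to the right of column $2$. So positions $1$ and $2$ are low in $w_1\cdots w_j$. Their letters differ by $1$, which contradicts Lemma \ref{lem:high}(c).
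\end{proof}

\end{document}
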